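# The optimal rate of a Bernoulli factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nacu and Peres (2005) asked whether a stream of coins of unknown bias $p$ can be converted exactly into independent $f(p)$-coins at rates approaching the entropy ratio $H(p)/H(f(p))$. We answer this question for every continuous $f$. No algorithm has rate greater than
$$R(p)=\min\left\{\frac{H(p)}{H(f(p))},\ \inf_{q\ne p}\frac{D(p\|q)}{D(f(p)\|f(q))}\right\}.$$
A single algorithm, using no auxiliary randomness, attains $R(p)$ at almost every $p$, including every point where $f$ is differentiable. When $R(p)>0$, this rate can be approached at $p$ if and only if $f$ is asymptotically affine there. The results hold for arbitrary finite alphabets.

## 1. Introduction

### 1.1 The question and previous work

Let $J\subset(0,1)$ be a closed interval and let $f:J\to(0,1)$ be continuous. Keane and O'Brien [KO] showed that an $f(p)$-coin can be simulated exactly from tosses of a coin with unknown bias $p\in J$.

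Nacu and Peres [NP, Question 2] considered algorithms that output an infinite sequence of independent $f(p)$-coins. They defined the *rate* as $\lim_t\mathbb E_pM_t/t$, where $M_t$ is the number of outputs produced from the first $t$ inputs. They observed that the rate is at most $H(p)/H(f(p))$, and asked:

> Given $J$ and $f$, are there simulation algorithms with rates arbitrarily close to the entropy ratio, uniformly for all $p\in J$?

To my knowledge, the best previous results are the following.

* The answer is positive for constant $f$, by the extractors of Elias [E] and Peres [P] together with the sampler of Knuth and Yao [KY]. Nacu and Peres proposed $f(p)=p^2$ as a test case.
* For a single output, Huber [H] and Mendo [M] proved information-theoretic lower bounds on the expected number of inputs. They gave algorithms of matching order for linear functions and for a class of power series, respectively.
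* For a *finite* parameter set and with *free auxiliary randomness*, Li and Liu [LL] recently showed that the asymptotic cost per copy of exactly reproducing one experiment from another is a maximum of ratios of relative entropies. This is the quantity $c(p)$ below. They allow general signal spaces and obtain a square-root remainder for the expected sample size.

We determine the optimal rate for a continuum of parameters and without free randomness. The upper bound is a standard change of measure. The main new results are a matching construction and an additional obstruction that no finite parameter set detects.

### 1.2 Results

Logarithms are natural, $H$ is entropy, $D$ is relative entropy, and $|\cdot|$ is the Euclidean norm. Let $A,B$ be finite alphabets, with probability simplices $\Delta(A),\Delta(B)$. Let $K\subset\Delta(A)$ contain no point mass, and assume that the set $K_+$ of its full-support points is nonempty.

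Given $f:K\to\Delta(B)$, a *converter* is a prefix-monotone map $\varphi:A^*\to B^*$ with the following property. For every $p\in K$, an i.i.d. $p$ input $X_1,X_2,\dots$ almost surely produces an infinite output $Y_1,Y_2,\dots$, and this output is i.i.d. $f(p)$. Let $M_t$ be the length of $\varphi(X_1\cdots X_t)$. As in [KO, NP], there is no restriction on computation.

We assume throughout that $f$ is continuous, and that whenever $f_b(p)>0$ there are $\varepsilon>0$ and $m$ such that
$$f_b(q)\ge\varepsilon\prod_{a:\,p_a>0}q_a^m\qquad\text{for all }q\in K.\tag{1}$$
This is the polynomial boundedness condition of [KO] and of Paes Leme and Schneider [PS].

Both assumptions are necessary. If a converter exists, then $f_b$ is a countable sum of monomials, one of which is positive at $p$; this gives (1). The functions $f_b$ are then lower semicontinuous and sum to 1, so they are continuous. In the setting of Nacu and Peres, (1) is automatic.

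Delete the letters $b$ with $f_b\equiv0$, and assume that at least two remain. By (1), $f(q)$ has full support for $q\in K_+$. For $p\in K_+$ define
$$c(p)=\sup_{q\in K_+\setminus\{p\}}\frac{D(f(p)\|f(q))}{D(p\|q)},\qquad R(p)=\min\left\{\frac{H(p)}{H(f(p))},\frac1{c(p)}\right\},$$
with $\sup\emptyset=0$.

Call $p\in K_+$ *regular* if $K$ coincides near $p$ with $p+\Gamma$, where $\Gamma$ is a linear subspace or a closed half-line starting at 0. Every point of an interval $J\subset(0,1)$ is regular, as is every relative interior point of a convex $K$.

Put $E=\operatorname{span}\Gamma=\Gamma\cup(-\Gamma)$. Say that $f$ is *flat* at a regular point $p$ if
$$\inf_{S:E\to\mathbb R^B\text{ linear}}\ \sup_{q\in K,\ |q-p|\le h}|f(q)-f(p)-S(q-p)|=o(h)\qquad(h\downarrow0).$$
Differentiability implies flatness. Flatness also allows the slope to depend on $h$.

**Theorem 1.**

**(a)** For every converter and every $p\in K_+$, the variables $M_t/t$ are uniformly bounded and $\limsup_t M_t/t\le R(p)$ almost surely.

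**(b)** There is one converter for which $M_t/t\to R(p)$ in $L^1$ at every regular $p$ where $f$ is flat or $R(p)=0$. If $K$ is convex, this includes almost every $p\in K$.

**(c)** If $p$ is regular, $R(p)>0$, and $f$ is not flat at $p$, then
$$\sup_\varphi\ \liminf_{t\to\infty}\ \mathbb E_pM_t/t<R(p).$$

The answer to the question of Nacu and Peres follows immediately.

**Corollary 2.** For a closed interval $J\subset(0,1)$ and a continuous $f:J\to(0,1)$, the following are equivalent.

1. For every $\varepsilon>0$, some algorithm has rate within $\varepsilon$ of the entropy ratio at every $p\in J$.
2. Some algorithm has rate equal to the entropy ratio at every $p\in J$.
3. The function $f$ is flat at every point of $J$, and
$$\frac{D(f(p)\|f(q))}{H(f(p))}\le\frac{D(p\|q)}{H(p)}\qquad\text{for all }p,q\in J.$$

For example, on a nondegenerate interval the entropy ratio is attained everywhere for $\sqrt p$ and nowhere for $p^2$. Section 9 gives the exact rates.

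### 1.3 Method

We build on the peeling argument of [PS], which extends that of [KO]. One subtracts from the target the output law of a finite-sample estimator, and repeats on the residual. The key step in [PS] is to bound this law *multiplicatively* by the target, uniformly in the parameter. This is possible even where the target is tiny, because the relevant large deviations of the sample are less likely still.

We apply this idea to a block of $n$ outputs, whose probabilities can be exponentially small. Comparing the exponents produces $c(p)$. In Section 4 a single peel removes almost all the mass using about $c(p)n$ inputs. Section 5 peels away the rest, and Section 6 assembles the blocks into a stream.

These steps use only the *counts* of input letters. The *order* of the letters independently supplies the entropy (Section 7). This is why the two constraints combine as a minimum.

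## 2. Proof of the upper bound

Fix $p\in K_+$. Since an input prefix forces the corresponding output prefix,
$$\prod_{i\le t}p_{X_i}\le\prod_{i\le M_t}f_{Y_i}(p).$$
Taking logarithms shows that $M_t/t$ is uniformly bounded. The strong law then gives $\limsup M_t/t\le H(p)/H(f(p))$.

Next let $q\in K_+$ and $\rho>0$ satisfy $\rho D(f(p)\|f(q))>D(p\|q)$. Put $m=\lceil\rho t\rceil$ and
$$\Lambda_t=\sum_{i\le m}\log\frac{f_{Y_i}(p)}{f_{Y_i}(q)}-\sum_{i\le t}\log\frac{p_{X_i}}{q_{X_i}}.$$
On $\{M_t\ge m\}$, the first $m$ outputs are determined by the first $t$ inputs. Therefore
$$\mathbb E_p[e^{\Lambda_t};M_t\ge m]=\mathbb E_q\Big[\prod_{i\le m}\frac{f_{Y_i}(p)}{f_{Y_i}(q)};M_t\ge m\Big]\le1.$$
Hence $\mathbb P_p(M_t\ge m,\ \Lambda_t>2\log t)\le t^{-2}$. By the strong law, $\Lambda_t/t$ has a positive limit. Borel–Cantelli now gives $M_t<\lceil\rho t\rceil$ for all large $t$, almost surely. Varying $q$ and $\rho$ proves Theorem 1(a). ∎

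The second argument also applies to algorithms with free auxiliary randomness.

## 3. Preliminaries

A *type* of size $N$ is the vector $x$ of letter counts of a word of length $N$. Write $\hat x=x/N$. Let $P_q^N$ be the law of the type of $N$ samples from $q$, and let $Q_q^n$ be the law of the type of $n$ samples from $f(q)$.

We repeatedly use Chebyshev's inequality with $\mathbb E_q|\hat x-q|^2\le1/N$, and Pinsker's inequality $|p-q|^2\le2D(p\|q)$. Constants $C$ may depend on $p$, $f$ and $K$.

**Lemma 3.** Let $p\in\Delta(A)$ have support $A_p$. When $D=D(p\|q)<\infty$, put $\lambda(q)=(\log(q_a/p_a))_{a\in A_p}$. For types $x$ supported in $A_p$,
$$\log\frac{P_q^N(x)}{P_p^N(x)}=-ND+N\langle\hat x-p,\lambda(q)\rangle,\qquad|\lambda(q)|\le C(\sqrt D+D).\tag{2}$$
For $0<\theta\le1$ and all $N$,
$$\sum_{w\in A^N}\ \sup_{q:\,ND(p\|q)\le\theta^2}|q^{\otimes N}(w)-p^{\otimes N}(w)|\le C\theta.\tag{3}$$
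Finally, with $\alpha=1/(2|A|)$, for all $q$ and $N$,
$$\mathbb E_q\exp\big(\alpha ND(\hat x\|q)\big)\le3|A|.\tag{4}$$

*Proof.* The identity in (2) is immediate. For $q$ near $p$ we have $|\lambda(q)|\le C|q-p|\le C\sqrt D$. For other $q$, $D$ is bounded below, and $\sum_ap_a\log(1/q_a)=H(p)+D$ gives $|\lambda(q)|\le C(1+D)$. This proves (2).

For (3), first consider words over $A_p$. By (2), the absolute log-likelihood ratio is at most $\theta Z$, where $Z=1+C\sqrt N|\hat x-p|$. We have $e^{\theta Z}-1\le\theta e^Z$, and $\mathbb E_pe^Z\le C$ by Hoeffding's inequality. So these words contribute at most $C\theta$.

If $a\notin A_p$, then $q_a\le-\log q(A_p)\le D\le\theta^2/N$. Apply the bound just proved to the remaining letters of a word with exactly $k\ge1$ letters outside $A_p$. Such words contribute at most $\binom Nk(|A|\theta^2/N)^k(1+C\theta)$. The sum over $k$ is $O(\theta^2)$.

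For (4), let $d_a$ be the binary relative entropy of $\hat x_a$ with respect to $q_a$. The log-sum inequality gives $D(\hat x\|q)\le\sum_ad_a\le|A|\max_ad_a$. The Chernoff bound $\mathbb P_q(Nd_a>s)\le2e^{-s}$ gives $\mathbb E_qe^{Nd_a/2}\le3$. Sum over $a$. ∎

An *$(N,n)$-kernel* $\kappa$ reads an input type $x$ of size $N$. It returns the output type $y$ of size $n$ with probability $\kappa(y|x)$, where $\sum_y\kappa(y|x)\le1$, and otherwise fails. For $q\in\Delta(A)$, its output law and failure probability are
$$g_\kappa(q,y)=\sum_xP_q^N(x)\kappa(y|x),\qquad e_\kappa(q)=1-\sum_yg_\kappa(q,y).$$
Call $\kappa$ *safe* if
$$g_\kappa(q,y)\le Q_q^n(y)\qquad\text{for all }q\in K\text{ and all }y.$$
By subsampling, we can increase $N$ without changing $g_\kappa$. If $p$ has full support, Cauchy–Schwarz gives
$$e_\kappa(q)^2\le e_\kappa(p)\Big(1+\sum_a\frac{(q_a-p_a)^2}{p_a}\Big)^N.\tag{5}$$

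At a regular point $p$ we use the rescaled functions
$$\psi_n(u)=\sqrt n\,\big(f(p+u/\sqrt n)-f(p)\big),\qquad u\in\Gamma.$$
They are defined on any given bounded subset of $\Gamma$ for large $n$. If $c(p)<\infty$, Pinsker's inequality gives
$$|f(q)-f(p)|\le C|q-p|\qquad\text{for }q\in K\text{ near }p.\tag{6}$$

## 4. Peeling off almost everything

**Proposition 4.** Suppose $f$ is flat at the regular point $p$, and $c(p)<c<\infty$. There are safe $(\lceil cn\rceil,n)$-kernels $\kappa_n$ such that, for every $L$,
$$\sup\{e_{\kappa_n}(q):q\in\Delta(A),\ |q-p|\le L/\sqrt n\}\longrightarrow0.$$

*Proof.* Put $N=\lceil cn\rceil$. By (5), it suffices to show that the infimum of $e_\kappa(p)$ over safe $(N,n)$-kernels tends to zero. For this we may start with any subsequence and pass to a further subsequence.

*Linearization.* For each $L\ge1$, flatness gives linear maps $S_{n,L}$ with $\psi_n-S_{n,L}\to0$ uniformly on $\Gamma\cap\{|u|\le L\}$. Comparing these maps on the unit ball shows that $S_{n,L}-S_{n,1}\to0$. By (6), $S_{n,1}$ is bounded. We may therefore assume that $\psi_n$ converges locally uniformly on $\Gamma$ to a linear map $S$.

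Define two quadratic forms on $E$:
$$I(u)=\sum_a\frac{u_a^2}{p_a},\qquad I'(u)=\sum_b\frac{(Su)_b^2}{f_b(p)}.$$
Substitute $q=p+u/\sqrt n$ in $D(f(p)\|f(q))\le c(p)D(p\|q)$, multiply by $n$, and let $n\to\infty$. This gives $I'\le c(p)I$ on $\Gamma$, and hence on $E$.

*A coupling.* We use the Gaussian approximation of scores, as in Le Cam's comparison of experiments [LC]. For $x\sim P_p^N$ and $y\sim Q_p^n$, set
$$U=\frac{x-Np}{\sqrt n},\quad V=\frac{y-nf(p)}{\sqrt n},\quad\xi(u)=\sum_a\frac{U_au_a}{p_a},\quad\zeta(u)=\sum_b\frac{V_b(Su)_b}{f_b(p)}.$$
The coordinates of $u$ sum to zero, as do those of $Su$. By the central limit theorem, $\xi$ and $\zeta$ therefore converge in law to centered Gaussian linear functionals on $E$, with variance forms $cI$ and $I'$.

Let $W$ be a centered Gaussian linear functional with variance form $cI-I'\ge0$, independent of $y$. Then $\xi$ and $\zeta+W$ have the same limit law, so their Prokhorov distance tends to zero. By Strassen's theorem [S], laws at Prokhorov distance less than $\delta$ can be coupled to differ by more than $\delta$ with probability at most $\delta$. We can thus couple $x$ with the pair $(y,W)$ so that
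$$\mathbb P(\|\xi-\zeta-W\|>\delta_n)\le\delta_n,\qquad\delta_n\to0.$$

Fix $M\ge1$ and $\eta\in(0,1)$. Let
$$\mathcal G=\{|U|\le M,\ |V|\le M,\ \|\xi-\zeta-W\|\le\delta_n\},$$
and define
$$\kappa(y_0|x_0)=(1-\eta)\,\mathbb P(y=y_0,\ \mathcal G\mid x=x_0).$$
Then $e_\kappa(p)\le\eta+(c+2)/M^2+\delta_n$. It remains to prove that $\kappa$ is safe for all large $n$.

*Safety.* For large $n$, every letter occurs in $x$ on $\mathcal G$. So $g_\kappa(q,\cdot)=0$ for $q\in K\setminus K_+$. For $q\in K_+$,
$$\frac{g_\kappa(q,y_0)}{Q_q^n(y_0)}=(1-\eta)\,\mathbb E[e^{\Lambda_q}\mathbf 1_{\mathcal G}\mid y=y_0],\qquad\Lambda_q=\log\frac{P_q^N(x)}{P_p^N(x)}-\log\frac{Q_q^n(y)}{Q_p^n(y)}.\tag{7}$$

Write $D=D(p\|q)$. Apply (2) to both likelihood ratios, using $D(f(p)\|f(q))\le c(p)D$. On $\mathcal G$ we obtain
$$\Lambda_q\le-(c-c(p))\,nD+CM\sqrt n\,(\sqrt D+D).$$
Hence there is a constant $L_0$ such that, for all large $n$, we have $\Lambda_q\le0$ on $\mathcal G$ whenever $nD\ge L_0$. For these $q$, the ratio in (7) is at most 1.

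If $nD<L_0$, then $q=p+u/\sqrt n$ with $u\in\Gamma$ and $|u|\le\sqrt{2L_0}$. Taylor expansion in (2) gives, uniformly in these $q$ and on $\mathcal G$,
$$\Lambda_q=\xi(u)-\zeta(u)-\tfrac12\big(cI(u)-I'(u)\big)+o(1)=W(u)-\tfrac12\operatorname{Var}W(u)+o(1).$$
Since $W$ is Gaussian and independent of $y$, the ratio in (7) is at most $(1-\eta)e^{o(1)}$. This is below 1 for large $n$. ∎

## 5. Peeling off the rest

We now complete a safe kernel to an exact sampler. The sampler must halt at every parameter, including those where $f$ is merely continuous.

**Proposition 5.** Let $\kappa$ be a safe $(N,n)$-kernel and let $i\ge0$ be an integer. There is a procedure with stages $i,i+1,\dots$ of the following form. Stage $i$ runs $(1-2^{-i})\kappa$. Each stage $j>i$ runs an $(n2^{j^3},n)$-kernel on fresh samples. The procedure halts at the first success, and has these properties.

**(a)** For every $p\in K$, it halts almost surely and its output has law $Q_p^n$.

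**(b)** Suppose $p\in K_+$, $c(p)<\infty$ and $N\le\beta n$. There is $j_0=j_0(p,\beta)$, independent of $n$, $i$ and $\kappa$, such that for $j\ge\max(i,j_0)$, stage $j+1$ succeeds under $p$ with probability at least $\gamma=1/(48|A|)$.

*Proof.* **Construction.** Once the stages up to $j$ are defined, put
$$r_j(q,y)=Q_q^n(y)-\mathbb P_q(\text{output }y\text{ by stage }j),\qquad\rho_j(q)=\sum_yr_j(q,y).$$
Thus $\rho_j(q)$ is the probability of reaching stage $j+1$. We maintain the invariant
$$2^{-j}Q_q^n(y)\le r_j(q,y)\le Q_q^n(y)\qquad(q\in K).\tag{8}$$
It holds for $j=i$ by safety, and it implies $2^{-j}\le\rho_j\le1$.

Let $N'=n2^{(j+1)^3}$. For a type $x$ of size $N'$, define
$$v(x,y)=\inf_{q\in K:\ D(\hat x\|q)<\infty}\ \frac{r_j(q,y)}{\rho_j(q)}\,e^{\alpha N'D(\hat x\|q)}.\tag{9}$$
Stage $j+1$ returns $y$ with probability
$$\frac{v(x,y)}{\max\{6|A|,\ \sum_{y'}v(x,y')\}}.$$
By (4), under any $q\in K$ this kernel returns $y$ with probability at most $r_j(q,y)/(2\rho_j(q))$. Hence $r_{j+1}\ge r_j/2$, which preserves (8).

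**A criterion for success.** Fix $p\in K$ and write $D=D(p\|q)$. When $j$ is large in terms of an upper bound on $N/n$, the stages up to $j$ use at most $T_j=2n2^{j^3}$ samples. Let
$$\Omega=\{q\in K:T_jD\le16^{-j}\},\qquad\omega(y)=\sup_{q\in\Omega}|r_j(q,y)-r_j(p,y)|.$$
Applying (3) to words of length $T_j$ gives
$$\sum_y\omega(y)\le C4^{-j}+\sum_y\sup_{q\in\Omega}|Q_q^n(y)-Q_p^n(y)|.\tag{10}$$

Consider the following conditions.

**(A)** $\sum_y\omega(y)\le\rho_j(p)/4$.

**(B)** There is a set $\mathcal Y$ with $Q_p^n(\mathcal Y^c)\le\rho_j(p)/4$ such that
$$Q_q^n(y)\ge Q_p^n(y)\,e^{-C_02^j(1+nD)}\qquad(y\in\mathcal Y,\ q\in K).$$

We claim that (A) and (B) imply that stage $j+1$ succeeds with probability at least $\gamma$, once $j$ exceeds a threshold depending only on $p$ and $C_0$.

With probability at least $1/2$, the new type is supported in $A_p$ and satisfies $|\hat x-p|\le2/\sqrt{N'}$. Fix such an $x$. For large $j$ its support is exactly $A_p$, so every $q$ in (9) has $D<\infty$.

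If $q\notin\Omega$, then $N'D>2^{3j^2-j}$. For large $j$, (2) therefore gives
$$D(\hat x\|q)=D(\hat x\|p)+D-\langle\hat x-p,\lambda(q)\rangle\ge D/2.$$
The same lower bound on $N'D$, together with $N'=n2^{(j+1)^3}$, gives
$$\alpha N'D/2\ge C_02^j(1+nD)+j\log4.$$
By (8) and (B), for $y\in\mathcal Y$ the term indexed by $q$ in (9) is at least
$$2^jQ_p^n(y)\ge r_j(p,y)/\rho_j(p).$$

If $q\in\Omega$, then (A) gives $\rho_j(q)\le2\rho_j(p)$. The term indexed by $q$ is then at least $(r_j(p,y)-\omega(y))/(2\rho_j(p))$.

Combining the two cases,
$$\sum_yv(x,y)\ge\sum_{y\in\mathcal Y}\frac{r_j(p,y)-\omega(y)}{2\rho_j(p)}\ge\frac14.$$
The success probability is thus at least $\frac12\cdot\frac1{24|A|}=\gamma$, as claimed.

**Proof of (a).** Here $n$ and $N$ are fixed. Suppose that $\lim_j\rho_j(p)>0$. By continuity of $f$, the right side of (10) tends to zero, so (A) holds for large $j$.

By (1) and (2), $f_b(q)\ge e^{-C(1+D)}$ whenever $f_b(p)>0$. So (B) holds with $\mathcal Y=\operatorname{supp}Q_p^n$ and a constant $C_0$ independent of $j$. The claim gives $\rho_{j+1}(p)\le(1-\gamma)\rho_j(p)$ for large $j$, a contradiction.

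Hence $\rho_j(p)\to0$. As the residuals are nonnegative, the output law is $Q_p^n$.

**Proof of (b).** On $\Omega$ we have $nD(f(p)\|f(q))\le c(p)16^{-j}$. Apply (3) on the output alphabet. The right side of (10) is then at most $C4^{-j}$, uniformly in $n$. Since $\rho_j(p)\ge2^{-j}$, condition (A) holds for large $j$.

For (B), take $\mathcal Y=\{y:|\hat y-f(p)|\le2^j/\sqrt n\}$. Its complement has probability at most $4^{-j}$. For $y\in\mathcal Y$ and $q\in K_+$, (2) gives
$$\log\frac{Q_p^n(y)}{Q_q^n(y)}\le c(p)nD+C2^j\sqrt n\,(\sqrt D+D)\le C_02^j(1+nD),$$
with $C_0$ independent of $n$. For other $q$, $D=\infty$ and there is nothing to prove. All thresholds depend only on $p$ and $\beta$. ∎

## 6. A converter with auxiliary randomness

In this section randomness is free. A *query of size $N$* returns the type of $N$ fresh input letters.

The algorithm runs in epochs $k=1,2,\dots$. Epoch $k$ produces $2^k$ letters as follows.

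1. **Estimate the cost.** Make a query of size $k^4$, with empirical distribution $z$. With $\inf\emptyset=\infty$, set
$$c_k=\min\big\{k,\ \inf\{c(q):q\in K_+,\ |q-z|\le1/k\}\big\}.$$

2. **Choose the block size.** Test the levels $\ell=\lfloor k/4\rfloor,\dots,1,0$ in decreasing order. At level $\ell$, put $n=2^{k-\ell}$ and $N=\lceil(c_k+2^{-\ell})n\rceil$. Make a query of size $n$, with empirical distribution $z_\ell$. Accept the level if there is a safe $(N,n)$-kernel $\kappa$ satisfying
$$e_\kappa(q)\le4^{-\ell}\qquad\text{for all }q\in\Delta(A)\text{ with }|q-z_\ell|\le2^\ell/\sqrt n.$$
Stop at the first accepted level $\ell_k$, and choose such a kernel. Level 0 is always acceptable, with $\kappa=0$.

3. **Produce $2^{\ell_k}$ blocks.** For each block, run Proposition 5 with $\kappa$ and $i=2\ell_k$. Emit a uniformly random word of the resulting type.

Under any $p\in K$, conditionally on everything before Step 3, the letters of the epoch are i.i.d. $f(p)$. So the whole output is infinite and exactly i.i.d. $f(p)$.

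Let $\tau_m$ be the total size, and $\nu_m$ the number, of the queries made before letter $m$ is emitted. Let $m'$ be the index of the last letter in the block containing $m$. We write $o_P(m)$ for a quantity whose ratio to $m$ tends to zero in probability.

**Proposition 6.** If $p$ is regular, $f$ is flat at $p$, and $c(p)<\infty$, then
$$\tau_m\le c(p)m+o_P(m),\qquad m'=m+o_P(m),\qquad\nu_m=O(m^{1/4}\log m)\ \text{ a.s.}$$

*Proof.* **The cost estimates.** In Step 1, $\mathbb P(|z-p|>1/k)\le k^{-2}$. So, almost surely, $|z-p|\le1/k$ and $c_k\le c(p)$ for all large $k$.

The function $c$ is lower semicontinuous at $p$, because for each fixed $q\ne p$ its defining ratio is continuous at $p$. Hence $c_k\to c(p)$ almost surely.

**The levels.** Fix $\ell$ and apply Proposition 4 with $c=c(p)+2^{-\ell-1}$. For large $k$, level $\ell$ is accepted if it is tested, $c_k\ge c(p)-2^{-\ell-1}$, and $|z_\ell-p|\le2^\ell/\sqrt n$. The last condition fails with probability at most $4^{-\ell}$.

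Thus $\limsup_k\mathbb P(\ell_k<\ell)\le4^{-\ell}$ for every $\ell$. It follows that $\ell_k\to\infty$ in probability. In particular $m'=m+o_P(m)$.

**Failures.** Let $F_{k,\ell}$ be the number of blocks in epoch $k$ whose initial stage fails, if $\ell_k=\ell$, and zero otherwise. When $|z_\ell-p|\le2^\ell/\sqrt n$, each initial stage fails with probability at most $2\cdot4^{-\ell}$. Therefore
$$\mathbb EF_{k,\ell}\le2^\ell(4^{-\ell}+2\cdot4^{-\ell})=3\cdot2^{-\ell}.\tag{11}$$

Let $Z_k$ be the number of samples used by non-initial stages in epoch $k$. Let $J_k$ be the largest index of such a stage, or zero if there is none. Then $Z_k\le2^{k+1+J_k^3}$. By (11) and the divergence of $\ell_k$,
$$\mathbb P(Z_k>0)\to0.\tag{12}$$
Proposition 5(b), with $\beta=c(p)+2$, gives uniformly in $k$
$$\mathbb P(J_k>j,\ c_k\le c(p))\le\sum_{\ell\ge0}3\cdot2^{-\ell}(1-\gamma)^{j-2\ell-j_0}\le C(1-\gamma)^j.\tag{13}$$
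The series converges because $2(1-\gamma)^2>1$.

We deduce that
$$\sum_{h\le k}Z_h=o_P(2^k).\tag{14}$$
The finitely many epochs with $c_h>c(p)$ contribute an almost surely finite amount. Fix $L$. By (12), the last $L$ epochs contribute zero with probability tending to one.

By (13), outside an event of probability at most
$$C\sum_{s\ge L}(1-\gamma)^{\lfloor(s/2)^{1/3}\rfloor},$$
every remaining epoch $k-s$ has $J_{k-s}^3\le s/2$. These epochs then contribute at most $2^{k+1}\sum_{s\ge L}2^{-s/2}$. Both series converge, so letting $L\to\infty$ proves (14).

**Total cost.** In epoch $h$, Step 2 uses at most $2^{h+1-\ell_h}$ samples. The initial stages use at most $c_h+2^{1-\ell_h}$ samples per output letter. If letter $m$ belongs to epoch $k$, then $2^k\le m+1$ and
$$\tau_m\le c(p)m'+\sum_{h\le k}\Big(h^4+2^h(c_h-c(p))^++2^{h+2-\ell_h}+Z_h\Big).$$
The sum is $o_P(m)$, by (14), the eventual bound $c_h\le c(p)$, and $\mathbb E2^{-\ell_h}\to0$.

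Finally, (13) and Borel–Cantelli give $J_h\le h$ for all large $h$. Epoch $h$ makes at most $h+2+2^{h/4}(1+J_h)$ queries, which proves the bound on $\nu_m$. ∎

Together with Section 2, this shows that with free randomness the optimal rate at a flat regular point is $1/c(p)$, in the sense of convergence in probability.

## 7. Removing the auxiliary randomness

Cut the input into consecutive *batches* of lengths $1,2,3,\dots$.

**Extracting bits.** Apply Elias's extractor [E] to each batch. If its type class has $s$ elements, partition that class into parts whose sizes are the distinct powers of two in the binary expansion of $s$. Output the index of the batch within its part, as a bit string of length $L=\log_2(\text{size of the part})$.

Given all the types and parts, these strings are independent and uniform. Given the type of a batch, $\mathbb P(L\le\log_2s-v)\le2^{1-v}$. So the nonnegative variable $\log_2s-L$ has mean at most 3.

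A type $x$ of size $i$ has $\log s\ge iH(\hat x)-|A|\log(i+1)$, and $H(\hat x)\to H(p)$ in $L^1$ as $i\to\infty$. Thus the first $t$ inputs supply at least
$$tH(p)/\log2-o_P(t)\tag{15}$$
bits. Since $H(p)>0$ for every $p\in K$, the concatenated bit stream is almost surely infinite. It is i.i.d. fair and **independent of the entire sequence of batch types**.

**Running the algorithm.** Use this bit stream as the randomness in Section 6. To answer a query of size $N$, take the next unused batches until their total length is at least $N$. Add their types, and sample from the corresponding multivariate hypergeometric law to get a type of size $N$.

Conditionally on the algorithm's past, this type has law $P_p^N$. So the algorithm has exactly the same law as in Section 6.

Let $\varphi(X_1\cdots X_t)$ be the output emitted before the algorithm needs a batch or a bit that the first $t$ inputs do not supply. This defines a converter.

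**Batches used.** Fix $p$ as in Proposition 6. If the first $m$ outputs use the types of $d$ batches, then
$$d(d+1)/2\le\tau_m+\nu_md.$$
Hence $d\le\sqrt{2\tau_m}+2\nu_m$. The total length of these batches is therefore at most $c(p)m+o_P(m)$.

**Bits used.** A distribution on $s$ points can be sampled by inversion, revealing the bits of a uniform number one at a time. More than $k$ bits are needed with probability at most $s2^{-k}$. Thus the expected positive excess over $\log_2s$ is at most 3.

The first $m$ outputs require $O(\nu_m)$ such draws, which is eventually less than $m^{1/3}$. Their total excess is $o_P(m)$, by Markov's inequality applied to the first $\lceil m^{1/3}\rceil$ draws.

Each hypergeometric draw has at most $(\tau_m+1)^{|A|}$ outcomes, and each kernel draw has at most $(m'+1)^{|B|}+1$. Together these draws use $o_P(m)$ bits.

The remaining draws choose output words from their type classes. The class of a word $w$ of length $n$ has at most $1/f(p)^{\otimes n}(w)$ elements. So the total number of bits used is at most
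$$-\sum_{i\le m'}\log_2f_{Y_i}(p)+o_P(m)=mH(f(p))/\log2+o_P(m).$$

**Proof of Theorem 1(b).** By (15), all the types and bits needed for $m$ outputs are supplied by the first
$$m\max\{c(p),\ H(f(p))/H(p)\}+o_P(m)=m/R(p)+o_P(m)$$
inputs. Thus $M_t\ge R(p)t-o_P(t)$. Part (a) now gives convergence in probability and, by boundedness, in $L^1$. If $c(p)=\infty$, then $R(p)=0$ and part (a) suffices.

For the last assertion we use Stepanov's theorem [F, 3.1.9]: a function on an open subset of Euclidean space is differentiable at almost every point where $\limsup_{q\to p}|f(q)-f(p)|/|q-p|<\infty$. By (6), at almost every point of a convex $K$, either $R(p)=0$ or $f$ is differentiable. ∎

## 8. Flatness is necessary

We prove Theorem 1(c). Suppose that $p$ is regular, $R=R(p)>0$, and the supremum in (c) equals $R$. We must show that $f$ is flat at $p$. This is trivial if $E=\{0\}$, so assume otherwise.

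**From converters to kernels.** Given $\varepsilon>0$, choose a converter with $\liminf\mathbb E_pM_t/t\ge(1-\varepsilon)R$. Part (a) gives $\mathbb E_p(M_t/t-R)^+\to0$. Hence
$$\limsup_t\mathbb P_p(M_t<Rt/2)\le2\varepsilon.$$

Put $N=\lceil2n/R\rceil$. Given a type of size $N$, order it uniformly at random and apply the converter. Return the type of the first $n$ outputs if they exist, and fail otherwise. This kernel is safe because the converter is exact.

Letting $\varepsilon\to0$ slowly, we obtain safe $(N,n)$-kernels $\kappa_n$ with $e_{\kappa_n}(p)\to0$. By safety and (5),
$$\sum_y|g_{\kappa_n}(q,y)-Q_q^n(y)|=e_{\kappa_n}(q)\to0,\tag{16}$$
uniformly for $q=p+u/\sqrt n$ with $u$ in a bounded subset of $\Gamma$.

**Entire limits.** Fix $b\in B$ and put $\sigma^2=f_b(p)(1-f_b(p))$. Define
$$F_n^\pm(u)=e^{\sigma^2/2}\sum_yg_{\kappa_n}(p+u/\sqrt n,\,y)\,e^{\pm\mathrm i\sqrt n(\hat y_b-f_b(p))}.$$
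By (16), continuity of $f$, and the central limit theorem,
$$F_n^\pm(u)=e^{\pm\mathrm i\psi_n(u)_b}+o(1)\qquad\text{locally uniformly on }\Gamma.\tag{17}$$

The functions $F_n^\pm$ are polynomials, so they extend to the complexification $E_{\mathbb C}$. On any bounded subset of $E_{\mathbb C}$, for large $n$,
$$|p_a+u_a/\sqrt n|\le p_a+\frac{\operatorname{Re}u_a}{\sqrt n}+\frac{(\operatorname{Im}u_a)^2}{np_a}.$$
Since $\sum_au_a=0$, it follows that
$$|F_n^\pm(u)|\le e^{\sigma^2/2}\Big(\sum_a|p_a+u_a/\sqrt n|\Big)^N\le e^{C+C|\operatorname{Im}u|^2},$$
with $C$ independent of the bounded set. By Montel's theorem, every subsequence has a further subsequence along which $F_n^\pm$ converge locally uniformly to entire functions $F^\pm$.

**The limits force linearity.** By (17), $F^+F^-=1$ on $\Gamma$. As $\Gamma$ has nonempty interior in $E$, this identity holds on $E_{\mathbb C}$. Also $F^\pm(0)=1$. Hence $F^\pm=e^{\pm\mathrm i\Psi}$ for an entire function $\Psi$ with $\Psi(0)=0$ and
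$$|\operatorname{Im}\Psi(u)|\le C+C|\operatorname{Im}u|^2.\tag{18}$$

The Borel–Carathéodory inequality, applied on complex lines through 0, shows that $\Psi$ is a polynomial of degree at most two. Its coefficients are real, because $|F^+|=1$ on $\Gamma$.

Write its quadratic part as $\mathcal B(u,u)$, with $\mathcal B$ real, symmetric and bilinear. For $v,w\in E$, this part contributes $2\mathcal B(v,w)$ to $\operatorname{Im}\Psi(v+\mathrm iw)$. By (18), that contribution is bounded in $v$ for each fixed $w$. So $\mathcal B=0$ and $\Psi$ is linear.

On the unit ball of $\Gamma$, (17) now shows that $\psi_n(u)_b-\Psi(u)$ is uniformly close to $2\pi\mathbb Z$. This difference is continuous and vanishes at 0, and the ball is connected. The difference therefore tends uniformly to zero.

Repeating the argument for each $b$, every subsequence of $(\psi_n)$ has a further subsequence that converges uniformly on this ball to a linear map. This proves the flatness condition along $h=n^{-1/2}$. Monotonicity in $h$ extends it to all $h\downarrow0$. ∎

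## 9. Examples

For coins and continuously differentiable $f$, differentiating in $q$ shows that $D(f(p)\|f(q))/D(p\|q)$ is the average of
$$w_p(s)=f'(s)\,\frac{f(s)-f(p)}{s-p}\,\frac{s(1-s)}{f(s)(1-f(s))}$$
over $s$ between $p$ and $q$, with weight $|s-p|/(s(1-s))$. If $w_p$ is monotone, the ratio is monotone in the same direction. The weight has infinite mass near 0 and 1, so the ratio then has the same limits there as $w_p$.

We also use
$$H(p^2)<2pH(p),\tag{19}$$
which follows from $-\log(1-p^2)\le-p\log(1-p)$ and $1+p<2$.

**Squaring.** For $f(p)=p^2$, the function $w_p(s)=2(p+s)/(1+s)$ is increasing. On any nondegenerate interval $[p_0,p_1]\subset(0,1)$,
$$c(p)\ge\frac{4p}{1+p}>2p>\frac{H(p^2)}{H(p)}.$$
The entropy ratio therefore cannot be approached at any point. The optimal rate is
$$R(p)=\frac{D(p\|p_1)}{D(p^2\|p_1^2)},$$
interpreted by continuity at $p=p_1$. On $[1/4,3/4]$ at $p=1/2$, it is about $0.714$, while the entropy ratio is about $1.233$.

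On the whole of $(0,1)$ the optimal rate is $1/(1+p)$. There the obvious algorithm, which makes a second toss only when the first is heads, is optimal.

**Square roots.** For $f(p)=\sqrt p$, the function $w_p(s)=(1+\sqrt s)/(2(\sqrt p+\sqrt s))$ is decreasing. So $c(p)=1/(2\sqrt p)$ on $(0,1)$. By (19), $H(p)/H(\sqrt p)<2\sqrt p$. One converter therefore attains the entropy ratio at every $p\in(0,1)$.

**Doubling.** For $f(p)=2p$ on $(0,p_1]$ with $p_1<1/2$, the function $w_p(s)=2(1-s)/(1-2s)$ is increasing and exceeds 2. Since $H(2p)\le2H(p)$, the optimal rate is $D(p\|p_1)/D(2p\|2p_1)$, again interpreted by continuity at $p_1$.

**A corner.** Let $f(p)=\frac12+\eta|p-\frac12|$ on $[1/4,3/4]$, where $0<\eta\le1/2$. Then
$$D(f(p)\|f(q))\le\tfrac43(p-q)^2\le\tfrac23D(p\|q),\qquad H(f(p))/H(p)>\tfrac45.$$
So $R$ equals the entropy ratio everywhere, and it is attained at every $p\ne1/2$. At $p=1/2$ it cannot be approached, however small $\eta$ is. Yet it is attained at $1/2$ if the parameter is restricted to any finite subset of the interval containing $1/2$, since isolated points are regular and flat. Thus the answer on an interval is not determined by the rates on its finite subsets.
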